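# A Liouville theorem for Hardy–Hénon $p$-Laplace equations outside arbitrary star-shaped sets, and the critical Hardy equation in the punctured space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Zhang proved the sharp subcritical Liouville theorem for $-\Delta_pu=|x|^au^q$ in $\mathbb R^N$. We prove it, in the same range of exponents, for the Dirichlet problem in every open set with star-shaped complement and for the Neumann problem in every cone. We allow Caffarelli–Kohn–Nirenberg weights and general superlinear terms $f(x,u)$ that satisfy Pohozaev's subcriticality condition. No boundary regularity and no bound at infinity are assumed. At the critical exponent with $-p<a<0$ we classify all positive solutions in $\mathbb R^N\setminus\{0\}$, for every $N\ge2$.

## 1. Introduction

### 1.1 Known results

Let $1<p<N$, $a>-p$ and $q_H=\frac{p(N+a)}{N-p}-1$, and consider
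$$-\Delta_pu=|x|^au^q,\qquad u\ge0.\tag{1.1}$$
For $q=q_H$ and a suitable $C_0>0$, one solution is
$$U(x)=C_0\big(1+|x|^{\frac{p+a}{p-1}}\big)^{-\frac{N-p}{p+a}}.$$
We call the functions $\lambda^{(N-p)/p}U(\lambda x)$, $\lambda>0$, *bubbles*.

The subcritical Liouville theorem for $a=0$ is due to Gidas–Spruck [GS] ($p=2$) and Serrin–Zou [SZ]. Lu and Zhang [LZ] proved two theorems.

**(I)** If $p-1<q<q_H$, every solution in $W^{1,p}_{\rm loc}\cap L^\infty_{\rm loc}(\mathbb R^N)$ is zero. This settled a conjecture of Phan and Duong [PD].

**(II)** If $q=q_H$, $a<0$ and $N\ge3$, every positive solution in $W^{1,p}_{\rm loc}(\mathbb R^N)$ is a bubble. The finite-energy case is due to Le and Le [LL].

The proof of (I) uses Wolff potential estimates in full balls, $C^1$ regularity, and the power form of the source. The proof of (II) uses a curvature inequality that fails for $N=2$.

For $p=2$, Dai and Qin [DQ] treat cones and exterior domains by Kelvin transforms. For $p\ne2$, the boundary results known to us that reach the critical exponent have $a=0$. They concern the Dirichlet problem in a half-space (Zou [Zo]) and the Neumann problem in convex cones (Chen–Dai–Gui–Luo [CDGL], also for Finsler operators). Integral conditions on the nonlinearity are treated for linear operators in [HLZ, JS]. For $a=0$ and $q=q_H$, Zhang [Zh] classified the entire solutions and Yang [Ya] the solutions singular at the origin.

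### 1.2 Setting

Let $N\ge2$, $1<p<\infty$, $b\in\mathbb R$ and $\kappa=N+b-p$. Let $\Sigma\subset\mathbb S^{N-1}$ be any nonempty open set and $\mathcal C=\{r\theta:r>0,\ \theta\in\Sigma\}$. Let $\Omega\subset\mathcal C$ be any open set with
$$\lambda\Omega\subset\Omega\qquad\text{for all }\lambda\ge1 .$$
We study
$$-\operatorname{div}(|x|^b|\nabla u|^{p-2}\nabla u)=f(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\mathcal C\setminus\Omega,\tag{1.2}$$
with the natural boundary condition on $\partial\mathcal C$.

For $\Sigma=\mathbb S^{N-1}$ this is the Dirichlet problem outside an arbitrary closed set that is star-shaped about $0$. Examples are $\mathbb R^N\setminus\{0\}$, all cones, and the exteriors of balls, cylinders and paraboloids. For $\Omega=\mathcal C$ it is the Neumann problem in an arbitrary cone.

Fix $R\in(0,\infty]$. Let $\mathcal X$ consist of the functions that are bounded and $W^{1,p}$ on $\mathcal C\cap\{r_1<|x|<r_2\}$ whenever $0<r_1<r_2<R$. Let $\mathcal X_0$ be the subspace of those that vanish quasi-everywhere on $\mathcal C\setminus\Omega$. A *test function* is an element of $\mathcal X$ that vanishes outside one such annulus. It is *admissible* if it lies in $\mathcal X_0$.

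A *solution in $B_R$* is a function $0\le u\in\mathcal X_0$ such that
$$\int_{\mathcal C}|x|^b|\nabla u|^{p-2}\nabla u\cdot\nabla\phi=\int_{\mathcal C}f(x,u)\phi\qquad\text{for all admissible }\phi .$$
It is *global* if $R=\infty$. We use only two properties of $\mathcal X_0$. If $v\in\mathcal X_0$, then $v(\cdot/\lambda)\in\mathcal X_0$ for $\lambda\ge1$, and every $\phi\in\mathcal X$ with $|\phi|\le v$ lies in $\mathcal X_0$.

At the origin we assume
$$\int_{\mathcal C\cap B_r}|x|^b\big(|\nabla u|^p+|x|^{-p}u^p\big)<\infty\quad\text{for some }r>0.\tag{O}$$

Let $f=\partial_sF$, where $F$ is a Borel function on $\mathcal C\times[0,\infty)$ with $F(x,0)=0$. We assume that $(r,s)\mapsto F(r\theta,s)$ is $C^1$ for each $\theta$, and that $f$ is bounded when $|x|$, $1/|x|$ and $s$ are bounded. Writing $x\cdot\nabla_xF$ for $r\partial_rF$, our hypotheses are:

- **(F1)** $0\le pF\le sf$.
- **(F2)** $|x\cdot\nabla_xF|\le AF$ for some constant $A$.
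- **(F3)** $NF+x\cdot\nabla_xF\ge\beta\,sf$ for some $\beta>\kappa/p$.

### 1.3 New results

**Theorem 1.** Assume (F1)–(F3). Every solution in $B_{3R}$ that satisfies (O) obeys
$$\int_{\mathcal C\cap B_R}\big(|x|^b|\nabla u|^p+F(x,u)\big)\le C\int_{\mathcal C\cap(B_{2R}\setminus B_R)}|x|^{b-p}u^p ,$$
where $C$ depends only on $N,p,b,A,\beta$.

Thus nonnegative subcritical solutions satisfy the Caccioppoli inequality of $p$-harmonic functions. The constant depends neither on the domain nor on the size of $f$.

**Theorem 2.** Assume (F1)–(F3) and, for some $s_0>0$, one of the following:

- **(a)** $F(\theta,s)\ge cs^m$ for all $\theta\in\Sigma$ and $s\ge s_0$, where $c>0$ and $m>p$;
- **(b)** $\Omega$ contains the exterior of a ball, and $F(\cdot,s_0)>0$ on a subset of $\mathbb S^{N-1}$ of positive measure.

Then every global solution of (1.2) that satisfies (O) is zero.

**Corollary 3.** Let $f=|x|^as^q$ with
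$$q>p-1,\qquad \frac{N+a}{q+1}>\frac{N+b-p}{p}.$$
For all $\mathcal C$ and $\Omega$ as above, every global solution that satisfies (O) is zero. If $N+b>p$, then (O) holds whenever $u$ is bounded near $0$.

For $b=0$ and $p<N$ the range is exactly $p-1<q<q_H$. Theorem (I) is the special case $b=0$, $\Omega=\mathbb R^N\setminus\{0\}$.

Theorem 2 goes beyond (I) in the whole space as well. Besides $b\ne0$, it covers $f=|x|^ak(x/|x|)f_0(s)$, with $a,q$ as in Corollary 3. Here $0\le k\in L^\infty$ is any nonzero function, and $f_0$ is any continuous function with $s^q\le f_0\le(1+\varepsilon)s^q$, for $\varepsilon$ small.

The strict inequality $\beta>\kappa/p$ is necessary, because $U$ solves the Neumann problem in every cone.

**Theorem 4.** Let $N\ge2$, $1<p<N$, $-p<a<0$ and $q=q_H$. Every positive weak solution $u\in W^{1,p}_{\rm loc}(\mathbb R^N\setminus\{0\})$ of (1.1) in $\mathbb R^N\setminus\{0\}$ is radial. Either $u$ is a bubble, or $|x|^{(N-p)/p}u$ is a positive periodic (possibly constant) function of $\log|x|$. In particular, if $u\in W^{1,p}_{\rm loc}(\mathbb R^N)$, then $u$ is a bubble.

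This removes the restriction $N\ge3$ from (II), together with every assumption at the origin.

### 1.4 Method and credit

The plan of bounding the Pohozaev boundary term from one side and then filling holes comes from [OA] and [LZ]. Our proof of the one-sided bound (Proposition 5) is different. It compares $u$ with the minimum of its own dilates, and uses only convexity and Picone's inequality [AH]. It was suggested by Brock's continuous Steiner symmetrization [Br].

The proof of Theorem 4 uses the upper bound from [LZ], Yang's idea [Ya] of localizing Brock's symmetrization, and a Pohozaev neck argument as in [QZ, Ya]. The analysis of radial solutions is classical; see [Le] and its references.

## 2. The cylinder and the Pohozaev inequality

Write $x=e^t\theta$. In Sections 2–4, integrals are over $\mathbb R\times\Sigma$ with respect to $dt\,d\theta$, and $\nabla=(\partial_t,\nabla_\theta)$. We write $\dot v=\partial_tv$ and $v_\tau(t,\theta)=v(t+\tau,\theta)$. Sobolev functions are taken absolutely continuous on almost every line $\theta=\text{const}$. Until the proof of Theorem 2, constants $C$ depend only on $N,p,b,A,\beta$.

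Put
$$G(\xi)=|\xi|^p/p,\qquad \mathcal B(\xi,\zeta)=G(\xi)-G(\zeta)-|\zeta|^{p-2}\zeta\cdot(\xi-\zeta)\ge0 .$$
It is standard that $\mathcal B(\xi,\zeta)$ is comparable to $(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$. Hence $\mathcal B(\xi,\zeta)\le C\mathcal B(\zeta,\xi)$.

Let $\sigma=|\nabla u|^{p-2}\nabla u$, and let $\sigma^0=|\nabla u|^{p-2}\dot u$ be its $t$-component. Let $\Phi(t,\theta,s)=e^{(N-\kappa)t}F(e^t\theta,s)$ and $g=\partial_s\Phi$. We abbreviate $\Phi(t,\theta,v)$ to $\Phi(v)$. The hypotheses give
$$0\le p\Phi\le sg,\qquad|\partial_t\Phi|\le C\Phi,\qquad\kappa\Phi+\partial_t\Phi\ge\beta sg.\tag{2.1}$$
In particular $g\ge0$, and $\Phi/s^p$ is nondecreasing in $s$.

For a test function $\phi$ define
$$L(\phi)=\int\big(\sigma\cdot\nabla\phi-\kappa\sigma^0\phi-g(u)\phi\big).$$
Then
$$L(\phi)=0\ \text{ if $\phi$ is admissible},\qquad L(\phi)\le0\ \text{ if }\phi\ge0.\tag{2.2}$$
The first statement is the equation tested with $e^{-\kappa t}\phi$. For the second, apply the first to $\phi\min(1,ku)$. Drop the nonnegative term $k\int_{\{u<1/k\}}\phi|\nabla u|^p$ and let $k\to\infty$, using $\sigma=0$ a.e. on $\{u=0\}$.

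Let $0\le w=w(t)\in C^1_c(-\infty,\log R)$. Since $L(wu)=0$, expanding $L(w(u_\tau-u))$ gives
$$L(wu_\tau)+\int w\,\mathcal B(\nabla u_\tau,\nabla u)=\int(w_{-\tau}-w)G(\nabla u)+\int\big((\dot w-\kappa w)\sigma^0-wg(u)\big)(u_\tau-u).\tag{2.3}$$
The chain rule on almost every line gives
$$-\int wg(u)\dot u=\int\big(\dot w\,\Phi(u)+w\,(\partial_t\Phi)(u)\big).\tag{2.4}$$

Define the *radial stress*
$$T=\Phi(u)-G(\nabla u)+\sigma^0\dot u .$$
For $\tau<0$ the function $wu_\tau$ is admissible, so the left side of (2.3) is nonnegative. Divide by $\tau$, let $\tau\uparrow0$, and use (2.4):
$$\int\big(\dot wT-\kappa w\sigma^0\dot u+w(\partial_t\Phi)(u)\big)\le0 .$$
With $w=e^{\kappa t}\eta$ and the last inequality of (2.1), this yields
$$\int e^{\kappa t}\eta\big(\beta ug(u)-\kappa G(\nabla u)\big)\le-\int e^{\kappa t}\dot\eta\,T .$$
The identity $L(wu)=0$ reads
$$\int e^{\kappa t}\eta\,ug(u)=\int e^{\kappa t}\big(\eta|\nabla u|^p+\dot\eta\,u\sigma^0\big).\tag{2.5}$$
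Therefore
$$\Big(\beta-\frac\kappa p\Big)\int e^{\kappa t}\eta|\nabla u|^p\le-\int e^{\kappa t}\dot\eta\,(T+\beta u\sigma^0).\tag{2.6}$$

This derivation did not use $\beta>\kappa/p$. If $\Omega=\mathcal C$, both signs of $\tau$ are admissible. If in addition equality holds in (F3), then (2.6) is an equality.

## 3. The stress inequality

Let $0<\delta\le1$, $t_0+8\delta<\log R$, and
$$E=\int_{|t-t_0|<8\delta}\big(|\nabla u|^p+\Phi(u)\big),\qquad Y=\delta^{-p}\int_{|t-t_0|<8\delta}u^p .$$
Let $\mathcal W_k$ be the set of $w\in C^1(\mathbb R)$ with $0\le w\le1$, $|\dot w|\le4/\delta$ and support in $[t_0-k\delta,t_0+k\delta]$.

**Proposition 5.** For every $w\in\mathcal W_1$ and every integer $n\ge1$,
$$\int wT\le C\mathcal R,\qquad\text{where }\ \mathcal R=E/n+n^{3p-1}Y .$$

*Proof.* We may assume $t_0=0$ and $E>0$. By Young's inequality,
$$\delta^{-1}\int_{|t|<8\delta}u|\nabla u|^{p-1}\le\mathcal R.\tag{3.1}$$

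**Step 1. One small translation.** We claim that there is $\tau_0\in(0,\delta]$, depending on $u$, with the following property. Let $w\in\mathcal W_5$ and $|\tau|\le\tau_0$. Let $z\le u_\tau$ be bounded and $W^{1,p}$ near the support of $w$. Then
$$\int w\big[\mathbf 1_{\{z>u\}}\mathcal B(\nabla z,\nabla u)+g(u)(z-u)_+\big]\le\int w\big[G(\nabla z)-G(\nabla\min(z,u))\big]+C|\tau|E/\delta.\tag{3.2}$$

We have $\|u_\tau-u\|_{L^p(|t|<7\delta)}\le|\tau|E^{1/p}$. Since $g(u)$ is bounded, $\int wg(u)(u_\tau-u-\tau\dot u)=o(\tau)$ uniformly in $w\in\mathcal W_7$. Together with (2.4), this shows that the right side of (2.3) has modulus at most $C|\tau|E/\delta$ for all $w\in\mathcal W_7$, once $|\tau|\le\tau_0$.

For $\tau<0$ we have $L(wu_\tau)=0$, and hence
$$\int_{|t|<6\delta}\mathcal B(\nabla u_\tau,\nabla u)\le C|\tau|E/\delta .$$
By translation and $\mathcal B(\xi,\zeta)\le C\mathcal B(\zeta,\xi)$, the same bound holds on $\{|t|<5\delta\}$ for $\tau>0$. So (2.3) gives
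$$L(wu_\tau)\ge-C|\tau|E/\delta\qquad(w\in\mathcal W_5,\ |\tau|\le\tau_0).$$

Let $\phi=(z-u)_+$. Then $\phi\le u_\tau$, so $L(w\phi)\ge L(wu_\tau)$ by (2.2). Also $\phi\le|u_\tau-u|$, so $|\int(\dot w-\kappa w)\sigma^0\phi|\le C|\tau|E/\delta$. Finally,
$$\sigma\cdot\nabla\phi=G(\nabla z)-G(\nabla\min(z,u))-\mathbf 1_{\{z>u\}}\mathcal B(\nabla z,\nabla u).$$
These three facts prove (3.2).

**Step 2. Minima of translates.** For compact $S\subset[0,\delta]$ let $M(S)=\min_{s\in S}u_s$, and write $M(h)=M([0,h])$. Call a finite set $S$ a *chain* if its consecutive gaps are at most $\tau_0$.

If $S$ is a chain, $z\le u_{s_*}$ for some $s_*\in S$, and $w\in\mathcal W_4$, then
$$\int wG\big(\nabla\min(z,M(S))\big)\le\int wG(\nabla z)+C\operatorname{diam}(S)\,E/\delta.\tag{3.3}$$
To see this, start from $s_*$ and add the points of $S$ one at a time, each new point $s'$ being a neighbour of an earlier point $s$. The current minimum $y$ satisfies $y_{-s'}\le u_{s-s'}$. Apply (3.2) to $y_{-s'}$ with the weight $w_{-s'}$, and discard its nonnegative left side. It follows that replacing $y$ by $\min(y,u_{s'})$ raises $\int wG(\nabla y)$ by at most $C|s-s'|E/\delta$. Summing gives (3.3).

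The choice $z=u_{s_*}$ gives
$$\int_{|t|<3\delta}|\nabla M(S)|^p\le CE.\tag{3.4}$$
Now take increasing chains that contain $s_*$ and have dense union in $[0,h]$, where $h\le\delta$. Their minima converge a.e. to $M(h)$. By weak lower semicontinuity, (3.4) holds for $S=[0,h]$, and so does (3.3) when $w\in\mathcal W_1$.

From now on fix $w\in\mathcal W_1$.

**Step 3. The set where $u=M(h)$.** Let $\rho=\delta/(n(n+1))$. We claim that for some $h\in\{\rho,2\rho,\dots,n\rho\}$,
$$\int_{\{u=M(h)\}}w\,\sigma^0\dot u\le C\mathcal R.\tag{3.5}$$

Put $\mathcal G(h)=\int wG(\nabla M(h))$. Since $0\le\mathcal G\le CE$, one of these $n$ values of $h$ satisfies $\mathcal G(h)-\mathcal G(h+\rho)\le CE/n$. Fix it, note that $h+\rho\le\delta/n$, and let
$$z=\frac1\rho\int_0^\rho M(h)_s\,ds .$$
For $0\le s\le\rho$, the interval $[s,s+h]$ contains $h$ and lies in $[0,h+\rho]$. Hence
$$M(h+\rho)\le z\le u_h,\qquad|\dot z|=\rho^{-1}|M(h)_\rho-M(h)|\le u_h/\rho .$$
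By (3.3) with $S=[0,h+\rho]$,
$$\mathcal G(h)\le\mathcal G(h+\rho)+CE/n\le\int wG(\nabla z)+CE/n .$$

We have $|\nabla z|^p\le(1+1/n)|\nabla_\theta z|^p+Cn^{p-1}|\dot z|^p$ and $\int w|\dot z|^p\le Cn^{2p}Y$. Jensen's inequality and (3.4) give
$$\int w|\nabla_\theta z|^p\le\int w|\nabla_\theta M(h)|^p+CE/n .$$
Combining these estimates,
$$\int w\big(|\nabla M(h)|^p-|\nabla_\theta M(h)|^p\big)\le C\mathcal R .$$
The integrand is nonnegative. On $\{u=M(h)\}$ we have $\nabla M(h)=\nabla u$ a.e., and $|\nabla u|^p-|\nabla_\theta u|^p\ge\frac12|\nabla u|^{p-2}\dot u^2$. This proves (3.5).

**Step 4. Picone's inequality.** Let $I(v)=\int w\,(G(\nabla v)-\Phi(v))$. If $0\le v\le u$ and $v$ is $W^{1,p}$ near the support of $w$, then
$$I(v)\ge-C\mathcal R.\tag{3.6}$$

Indeed, $\psi=v^p/(u+\varepsilon)^{p-1}$ satisfies $0\le\psi\le u$, so $L(w\psi)=0$. Young's inequality gives $\sigma\cdot\nabla\psi\le|\nabla v|^p$. With (3.1) we obtain
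$$\int wg(u)\psi\le\int w|\nabla v|^p+C\mathcal R .$$
Let $\varepsilon\downarrow0$. On $\{u>0\}$ we have $g(u)v^p/u^{p-1}\ge p\Phi(u)v^p/u^p\ge p\Phi(v)$, and (3.6) follows.

**Step 5. The set where $u>M(h)$.** With $h$ from Step 3, we claim that
$$2\int_{\{u>M(h)\}}w\,(\sigma^0)_+(\dot u)_+\le I(u)+C\mathcal R.\tag{3.7}$$

Let $0<\tau\le\min(\tau_0,\rho)$. For $0\le s\le h+\tau$ define
$$S(s)=(\tau\mathbb Z\cap[0,s])\cup\{s\},\qquad y(s)=M(S(s)),\qquad z(s)=y(s)_\tau .$$
Each $S(s)$ is a chain, and $S(s+\tau)=\{0\}\cup(S(s)+\tau)$. Thus, for $0\le s\le h$,
$$y(s)\le u,\qquad z(s)\le u_\tau=z(0),\qquad\min(z(s),u)=y(s+\tau).$$

Let $\epsilon_\tau(t,\theta)$ be the oscillation of $g(t,\theta,\cdot)$ between $u$ and $u_\tau$. It tends to $0$ a.e. and boundedly as $\tau\to0$. We have
$$\Phi(z(s))-\Phi(y(s+\tau))\le g(u)(z(s)-u)_++\epsilon_\tau|u_\tau-u|,$$
and $\int w\epsilon_\tau|u_\tau-u|=o(\tau)$ by Hölder's inequality. A change of variables, together with (3.4), $|\partial_t\Phi|\le C\Phi$ and $y(s)\le u$, gives $|I(z(s))-I(y(s))|\le C\tau E/\delta$. So (3.2) yields, uniformly in $s\in[0,h]$,
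$$\int w\mathbf 1_{\{z(s)>u\}}\mathcal B(\nabla z(s),\nabla u)\le I(y(s))-I(y(s+\tau))+C\tau E/\delta+o(\tau).$$

Integrate over $s\in[0,h]$ and divide by $\tau$. The right side telescopes to
$$\frac1\tau\int_0^\tau I(y(s))\,ds-\frac1\tau\int_h^{h+\tau}I(y(s))\,ds+ChE/\delta+o(1).$$
For $s\le\tau$ we have $y(s)=\min(u,u_s)$, so the first term tends to $I(u)$. The second term, with its sign, is at most $C\mathcal R$ by (3.6). Since $h\le\delta/n$,
$$\limsup_{\tau\to0}\frac1\tau\int_0^h\!\!\int w\mathbf 1_{\{z(s)>u\}}\mathcal B(\nabla z(s),\nabla u)\,ds\le I(u)+C\mathcal R.\tag{3.8}$$

It remains to bound the left side from below. For $\xi=(\xi^0,\xi')$ let $\bar\xi=(-\xi^0,\xi')$. Since $G(\bar\xi)=G(\xi)$, we have $\mathcal B(\xi,\nabla u)=\mathcal B(\bar\xi,\nabla u)-2\sigma^0\xi^0$. As $\mathcal B\ge0$, it follows that
$$\mathcal B(\xi,\nabla u)\ge2(\sigma^0)_+(-\xi^0)_+ .\tag{3.9}$$

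For $j\tau\le s\le(j+1)\tau$ we have $z(s)=\min(z(j\tau),u_{s+\tau})$. So $z$ is absolutely continuous in $s$, for almost every $\theta$. Where $u_{s+\tau}<z(j\tau)$ we have $\partial_sz=\dot z$ a.e., and elsewhere $\partial_sz=0$ a.e. In both cases $(-\dot z)_+\ge-\partial_sz$. Therefore
$$\int_0^h\mathbf 1_{\{z(s)>u\}}(-\dot z(s))_+\,ds\ \ge\ -\int_0^h\partial_s(z(s)-u)_+\,ds\ =\ (u_\tau-u)_+-(z(h)-u)_+ .$$
At almost every point where $u>M(h)$, continuity along the line gives $z(h)<u$ for all small $\tau$. At such points the last expression, divided by $\tau$, tends a.e. to $(\dot u)_+$. Now (3.7) follows from (3.8), (3.9) and Fatou's lemma.

**Step 6. Conclusion.** By (3.5) and (3.7),
$$2\int_{\{\dot u>0\}}w\,\sigma^0\dot u\le I(u)+C\mathcal R .$$
Steps 2–5 used only (3.2), the first two conditions in (2.1), and the identity $L(w\psi)=0$ for $0\le\psi\le u$. All of these survive the reflection $t\mapsto-t$, with $-\kappa$ in place of $\kappa$. So the same inequality holds for $\{\dot u<0\}$. Averaging the two gives $\int w\sigma^0\dot u\le I(u)+C\mathcal R$, which is the assertion. ∎

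## 4. Proofs of Theorems 1 and 2 and Corollary 3

We use the standard iteration lemma [Gi, Lemma 6.1]. Suppose that $\mathcal E\ge0$ is bounded on $[t_1,t_2]$ and that
$$\mathcal E(r)\le\tfrac12\mathcal E(s)+D(s-r)^{-K}\qquad(t_1\le r<s\le t_2).$$
Then $\mathcal E(t_1)\le C_KD(t_2-t_1)^{-K}$. We apply it to
$$\mathcal E(r)=\int_{t<r}e^{\kappa t}\big(|\nabla u|^p+\Phi(u)\big).$$

**Proof of Theorem 1.** Put $c_0=(1+1/p)/(\beta-\kappa/p)>0$. From (2.5), (2.6) and $p\Phi(u)\le ug(u)$,
$$\int e^{\kappa t}\eta\big(|\nabla u|^p+\Phi(u)\big)\le-c_0\int e^{\kappa t}\dot\eta\,T+C\int e^{\kappa t}|\dot\eta|\,u|\nabla u|^{p-1}.\tag{4.1}$$

This remains true if $\eta=1$ near $-\infty$. Indeed, multiply $\eta$ by $\chi(t+j)$, where $\chi$ increases from $0$ to $1$ on $[0,1]$. Since $-T\le G(\nabla u)$, the new terms are at most $C\int_{-j<t<1-j}e^{\kappa t}(|\nabla u|^p+u^p)$. This tends to $0$ by (O). In particular $\mathcal E$ is finite.

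Let $r<s\le r+1$ with $s<\log(3R)$. Put $t_0=(r+s)/2$ and $\delta=(s-r)/16$. Choose $w\in\mathcal W_1$ equal to $1$ for $|t-t_0|\le\delta/2$, and set
$$\eta(t)=c_1\int_t^\infty e^{-\kappa t'}w(t')\,dt',$$
with $c_1$ chosen so that $\eta(-\infty)=1$. Then $-e^{\kappa t}\dot\eta=c_1w$ and $0<c_1\le Ce^{\kappa t_0}/\delta$. By (4.1), (3.1) and Proposition 5,
$$\mathcal E(r)\le\frac C{n\delta}\,\mathcal E(s)+Cn^{3p-1}\delta^{-p-1}\int_{r<t<s}e^{\kappa t}u^p .$$
Take $n=\lceil2C/\delta\rceil$ and apply the iteration lemma. The result is
$$\mathcal E(r)\le C(s-r)^{-4p}\int_{r<t<s}e^{\kappa t}u^p\qquad(r<s\le r+1).\tag{4.2}$$
For $r=\log R$ and $s=\log(2R)$ this is Theorem 1. ∎

**Proof of Theorem 2.** Constants may now depend on $F$. Put $\Lambda=p\beta-\kappa>0$ and $v=e^{\beta t}u$, so that $e^{\kappa t}u^p=e^{-\Lambda t}v^p$. By (F3), $e^{Nt}F(e^t\theta,e^{-\beta t}s)$ is nondecreasing in $t$. Hence
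$$e^{\kappa t}\Phi(u)\ge F(\theta,v)\qquad(t\ge0).\tag{4.3}$$
We show that $\mathcal E(t_1)\le Ce^{-\Lambda t_1}$ for all large $t_1$.

*Case (a).* Let $0\le t_1\le r<s\le t_1+1$. By (4.3) and Hölder's inequality, $\int_{r<t<s}v^p\le C(1+\mathcal E(s))^{p/m}$. Then (4.2) and Young's inequality give
$$\mathcal E(r)\le\tfrac12\mathcal E(s)+Ce^{-\Lambda t_1}(s-r)^{-4pm/(m-p)} .$$
The iteration lemma gives the claim.

*Case (b).* Let $t_1$ be large. Put $Q_s=(t_1,s)\times\mathbb S^{N-1}$ for $t_1+1\le s\le t_1+2$, and $\mu=e^{\beta t_1}\operatorname{ess\,inf}_{Q_{t_1+2}}u$.

The function $u$ is a nonnegative supersolution of the scale-invariant equation $\operatorname{div}(|x|^b|\nabla u|^{p-2}\nabla u)=0$ outside a ball. The weak Harnack inequality [Tr] therefore gives $\|u\|_{L^{p-1}(Q_{t_1+2})}\le Ce^{-\beta t_1}\mu$. By Sobolev's inequality and interpolation there is $K$ such that
$$\int_{Q_s}u^p\le\varepsilon\int_{Q_s}|\nabla u|^p+C\varepsilon^{-K}e^{-p\beta t_1}\mu^p\qquad(0<\varepsilon\le1).$$
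Insert this in (4.2), with $\varepsilon$ a small multiple of $(s-r)^{4p}$, and iterate on $[t_1+1,t_1+2]$. We obtain
$$\mathcal E(t_1+1)\le Ce^{-\Lambda t_1}\mu^p .$$

On $Q_{t_1+1}$ we have $v\ge e^{-|\beta|}\mu$. If $\mu\ge e^{|\beta|}s_0$, then (4.3) and the monotonicity of $F/s^p$ give $\mathcal E(t_1+1)\ge\mu^p/C$. This is impossible for large $t_1$. So $\mu\le e^{|\beta|}s_0$, and the claim follows.

In both cases $\mathcal E\equiv0$, because $\mathcal E$ is nondecreasing. Thus $\nabla u=0$, and $F(\theta,e^{\beta t}u)=0$ a.e. for $t\ge0$. If $\kappa\le0$, then (O) forces $u=0$. If $\kappa>0$, then $\beta>0$, so $u=0$ on almost every ray with $F(\theta,s_0)>0$. In case (a) these are all the rays. In case (b) they have positive measure and $u$ is constant. ∎

**Proof of Corollary 3.** Take $\beta=(N+a)/(q+1)$, $A=|a|$ and $m=q+1$ in Theorem 2(a).

Now let $\kappa>0$ and let $u$ be bounded near $0$. Then $N+a>0$, so $|x|^au^{q+1}$ and $|x|^{b-p}u^p$ are integrable near $0$. Test the equation with $\chi^pu$, where $\chi$ is radial, equals $1$ on $\{2\varepsilon<|x|<1\}$, is supported in $\{\varepsilon<|x|<2\}$, and satisfies $|\nabla\chi|\le C/|x|$. This bounds $\int|x|^b\chi^p|\nabla u|^p$ independently of $\varepsilon$, which gives (O). ∎

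## 5. Proof of Theorem 4

We return to Euclidean notation. In this section
$$m=q+1,\qquad\beta=\frac{N-p}p,\qquad\alpha=\frac{N-p}{p-1},\qquad p'=\frac p{p-1}.$$
Thus $\beta m=N+a$, $\beta<\alpha$ and $p<m<Np/(N-p)$. The set of solutions is invariant under $u\mapsto u^{[r]}=r^\beta u(r\,\cdot)$.

### 5.1 Standard estimates

Since $m$ is below the Sobolev exponent, $u$ is positive and $C^{1,\gamma}_{\rm loc}$ away from $0$ [Se, To]. We take $\gamma\le1/2$.

As in [LZ, Lemma 5.1], $u\le C|x|^{-\beta}$. Otherwise there are solutions $u_j=u^{[r_j]}$ that are unbounded on the unit sphere. Apply the doubling lemma [PQS, Lemma 5.1] to $u_j^{(m-p)/p}$ in $\{1/2<|x|<2\}$ and rescale. This produces a bounded positive entire solution of $-\Delta_pz=cz^q$ with $c>0$. No such solution exists, by [SZ].

Hence $|x|^au^{m-p}\le C|x|^{-p}$. Put
$$\mu(r)=\min_{|x|=r}u,\qquad\omega(r)=r^\beta\mu(r)\le C.$$
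By Harnack's inequality and the $C^{1,\gamma}$ estimates, the functions $u(r\,\cdot)/\mu(r)$ are bounded in $C^{1,\gamma}$ and bounded away from zero on compact subsets of $\mathbb R^N\setminus\{0\}$, uniformly in $r$. In particular $|\nabla u|\le Cu/|x|$.

Compare $u$ with $\mu(r)-\varepsilon|x|^{-\alpha}$ inside $B_r$, and with $\mu(r)r^\alpha|x|^{-\alpha}-\varepsilon$ outside. This shows that $\mu$ is nonincreasing and $r^\alpha\mu$ is nondecreasing. Therefore
$$u(rx)/\mu(r)\le C(1+|x|^{-\alpha}).\tag{5.1}$$

By the equality case of (2.6), the quantity
$$P(u)=\int_{|x|=r}\Big[r\Big(\frac{|x|^au^m}m-\frac{|\nabla u|^p}p+|\nabla u|^{p-2}(\partial_ru)^2\Big)+\beta u|\nabla u|^{p-2}\partial_ru\Big]dS$$
does not depend on $r$. Also $P(u^{[r]})=P(u)$.

For radial $u$, regard $X=r^\beta u$ and $Z=-r^{N-1-\beta}|u'|^{p-2}u'$ as functions of $t=\log r$. Then
$$\dot X=\beta X-|Z|^{p'-2}Z,\qquad\dot Z=X^{m-1}-\beta Z.\tag{5.2}$$
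This system is Hamiltonian, with
$$\mathcal H=\frac{|Z|^{p'}}{p'}+\frac{X^m}m-\beta XZ=\frac{P(u)}{|\mathbb S^{N-1}|}.$$

### 5.2 The case $\inf\omega>0$

**Lemma 6.** If $\inf\omega>0$, then $u$ is radial, $X$ is periodic or constant, and $P(u)<0$.

*Proof.* Write $x=(x_1,y)$. By Sard's theorem in one variable, for a.e. $(y,\ell)\in\mathbb R^{N-1}\times(0,\infty)$ the set $\{x_1:u(x_1,y)>\ell\}$ is a finite union of bounded intervals with disjoint closures. We call these intervals *chords*. A chord has a midpoint $c\in\mathbb R$, a length $d$, and left and right endpoints $x^-,x^+\in\mathbb R^N$. Let $\nu_u$ be the measure $dy\,d\ell\sum_{\rm chords}$.

We use the following facts from [Br, Section 2 and Theorem 3.2]. For $0\le v\in C^1_c(\mathbb R^N)$, the continuous Steiner symmetrization $v^{(\tau)}$ is Lipschitz and compactly supported, and $\int|\nabla v^{(\tau)}|^p\le\int|\nabla v|^p$. Each chord of $v$ keeps its length while its midpoint moves to $e^{-\tau}c$. Chords that meet merge, and then follow the same rule.

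Suppose that $\psi=-\Delta_pv$ is continuous. Convexity gives $\int\psi\,(v^{(\tau)}-v)\le0$. Write this integral by the layer-cake formula and divide by $\tau$. For each $(y,\ell)$ the quotient is bounded by a constant times the number of chords, and this number has integral $\frac12\int|\partial_1v|$. Dominated convergence gives
$$\int c\,\big(\psi(x^-)-\psi(x^+)\big)\,d\nu_v\le0.\tag{5.3}$$

Choose $\chi\in C^1(0,\infty)$ with $0\le\chi\le1$ and $|\chi'(\ell)|\le C/\ell$, positive exactly on $(2^{-j},2^{j+1})$ and equal to $1$ on $[2^{1-j},2^j]$. Let $v=\int_0^u\chi(\ell)^{1/(p-1)}d\ell$. Since $u$ is comparable to $|x|^{-\beta}$, we have $v\in C^1_c(\mathbb R^N)$. Moreover
$$\psi=\chi(u)|x|^au^q-\chi'(u)|\nabla u|^p,\qquad d\nu_v=\chi(\ell)^{1/(p-1)}d\nu_u .$$

Integrating over the chords of $u$ with $2^k<\ell<2^{k+1}$, define
$$D_k=\int\ell^qc\,\big(|x^-|^a-|x^+|^a\big)\,d\nu_u,\qquad R_k=\int\frac{|c|}\ell\,\Big||\nabla u(x^-)|^p-|\nabla u(x^+)|^p\Big|\,d\nu_u .$$
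Since $|x^+|^2-|x^-|^2=2cd$ and $a<0$, the integrand of $D_k$ is positive unless $c=0$. Thus (5.3) gives
$$\sum_{|k|<j}D_k\le C(R_{-j}+R_j).\tag{5.4}$$

The numbers $D_k,R_k$ for $u$ equal the numbers $D_0,R_0$ for $u^{[r]}$, where $r^\beta=2^{-k}$. For all $u^{[r]}$, the chords with $1<\ell<2$ have endpoints in a fixed compact annulus and have bounded total measure. On these chords the first integrand is at least $c^2d/C$. The second is at most $C|c|d^\gamma\le C(c^2d)^\gamma$. Hölder's inequality gives
$$R_k\le C\min(1,D_k^\gamma).$$
By (5.4), $\sum_kD_k<\infty$. Hence $R_{\pm j}\to0$, and (5.4) shows that every $D_k$ vanishes. So almost every chord is centred, and $u$ is even in $x_1$. The direction was arbitrary, so $u$ is radial.

The orbit $(X,Z)$ stays in a compact subset of $\{X>0\}$. In this half-plane $\mathcal H$ has exactly one critical point, which is its strict global minimum. Every other level set is a $C^1$ curve on which the vector field (5.2) does not vanish. So the orbit is constant or periodic.

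At a minimum of $X$ we have $Z=(\beta X)^{p-1}$ and $\dot Z\le0$. That is, $|Z|^{p'}=\beta XZ\ge X^m$. Hence $\mathcal H\le(\frac1m-\frac1p)\beta XZ<0$. ∎

### 5.3 The case $\inf\omega=0$

**Lemma 7.** Suppose $\inf\omega=0$, and let $Q=x\cdot\nabla u/u$. Then $P(u)=0$. Moreover $Q\to0$ as $x\to0$, and $Q\to-\alpha$ as $|x|\to\infty$.

*Proof.* Take any sequence with $\omega(r_j)\to0$. The functions $V_j=u(r_j\cdot)/\mu(r_j)$ solve $-\Delta_pV_j=\omega(r_j)^{m-p}|x|^aV_j^q$. A subsequence converges in $C^1_{\rm loc}(\mathbb R^N\setminus\{0\})$ to a positive $p$-harmonic function $V$.

By (5.1), $|x|^\alpha V$ is bounded near $0$. For such functions, the theorem of Kichenassamy and Véron [KV] states that $V-c_1|x|^{-\alpha}$ is bounded near $0$ for some constant $c_1$; here $c_1\ge0$. Let $c_2=\inf V$. The spherical minima of $V$ are nonincreasing, so Harnack's inequality for $V-c_2$ gives $V\to c_2$ at infinity. Comparison with $(c_1\pm\varepsilon)|x|^{-\alpha}+c_2\pm\varepsilon$ now gives $V=c_1|x|^{-\alpha}+c_2$.

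Evaluating $P(u)$ on $|x|=r_j$, we find
$$\omega(r_j)^{-p}P(u)\to-|\mathbb S^{N-1}|\,\beta c_2(\alpha c_1)^{p-1}.$$
So $P(u)=0$, and then $c_1c_2=0$. Along the subsequence, $Q$ therefore converges uniformly on $|x|=r_j$ either to $0$ or to $-\alpha$.

Consequently there is $\omega_0>0$ such that, whenever $\omega(r)<\omega_0$, one of the following holds on the whole sphere $|x|=r$:
$$\text{(i)}\ \ \beta+Q\ge\beta/2,\qquad\qquad\text{(ii)}\ \ \beta+Q\le-(\alpha-\beta)/2 .$$
By continuity, the alternative is fixed on each component of $\{\omega<\omega_0\}$.

In case (i), $r^{-\beta/2}\omega$ is nondecreasing on the component. So the component is a bounded interval $(0,r_0)$, and $\omega\to0$ as $r\to0$. Hence $Q\to0$ at the origin. In case (ii), in the same way, the component is $(r_0,\infty)$ with $r_0>0$, and $\omega\to0$ and $Q\to-\alpha$ at infinity.

It remains to show that $\liminf\omega=0$ at both ends. If this failed at one end, a limit of $u^{[r]}$ towards that end would be a solution with $\inf\omega>0$ and $P=0$. This contradicts Lemma 6. ∎

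**Lemma 8.** If $\inf\omega=0$, then $u$ is a bubble.

*Proof.* By Lemma 7, $u=O(|x|^{-\varepsilon})$ and $|\nabla u|=O(|x|^{-1-\varepsilon})$ at $0$, for every $\varepsilon>0$. So $u$ lies in $W^{1,p}_{\rm loc}(\mathbb R^N)$ and solves (1.1) across the origin, with right side in $L^s_{\rm loc}$ for some $s>N/p$. By [Se], $u$ is continuous. Also $u(0)>0$, because $\mu$ is nonincreasing.

We use moving planes. Let $v=u^{1/2}$ and $k=2q-p+1>0$. Then
$$-\Delta_pv=\Theta(x,v,|\nabla v|),\qquad\Theta(x,s,\zeta)=(p-1)\zeta^p/s+2^{1-p}|x|^as^k .$$
For $0<s\le v(x)$,
$$s^2\,\partial_s\Theta(x,s,|\nabla v(x)|)\le v^p\Big(-(p-1)\frac{|Q|^p}{2^p|x|^p}+2^{1-p}k|x|^au^{m-p}\Big).$$
At infinity $Q\to-\alpha$ and $|x|^{p+a}u^{m-p}\to0$. So the right side is negative for $|x|\ge R_0$, for some $R_0$.

For $\lambda>0$ let $\Pi_\lambda=\{x_1>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial\Pi_\lambda$, and put $\tilde v(x)=v(x^\lambda)$. Note that $|x^\lambda|<|x|$ in $\Pi_\lambda$. Let $\Psi=|x|^{-a}v^{-k}$, which is continuous on $\mathbb R^N$. Consider the statements
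$$(A_\lambda)\ \ \Psi(x)>\Psi(x^\lambda)\ \text{ in }\Pi_\lambda\cap B_{R_0},\qquad\qquad(A'_\lambda)\ \ v\le\tilde v\ \text{ in }\Pi_\lambda .$$

*First, $(A_\lambda)$ implies $(A'_\lambda)$.* Otherwise $v-\tilde v$ attains a positive maximum $M$ over $\Pi_\lambda$, on a compact subset of $\Pi_\lambda$. At a maximum point with $x^\lambda\ne0$ we have $\nabla v=\nabla\tilde v$ and $v>\tilde v$. Hence
$$\Theta(x,v,|\nabla v|)<\Theta(x^\lambda,\tilde v,|\nabla\tilde v|).$$
This follows from $(A_\lambda)$ if $|x|<R_0$, and from the monotonicity of $\Theta$ in $s$ if $|x|\ge R_0$. The inequality persists nearby. It also holds near the point where $x^\lambda=0$, because its right side tends to infinity there. Test the difference of the two equations with $(v-\tilde v-M')_+\mathbf 1_{\Pi_\lambda}$, where $M'<M$ is close to $M$. This contradicts the monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$.

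*Second, $(A'_\lambda)$ implies $(A_{\lambda'})$ for all $\lambda'$ near $\lambda$.* Otherwise there are $\lambda_j\to\lambda$ and points $z_j\in\Pi_{\lambda_j}\cap B_{R_0}$, converging to some $x$, with $\Psi(z_j)\le\Psi(z_j^{\lambda_j})$. If $x_1>\lambda$, then $\Psi(x)\le\Psi(x^\lambda)$, which contradicts $(A'_\lambda)$ and $a<0$. If $x_1=\lambda$, the mean value theorem gives $\partial_1\Psi(x)\le0$. But $(A'_\lambda)$ gives $\partial_1v(x)\le0$, and hence $\partial_1\Psi(x)>0$.

So the set of $\lambda>0$ satisfying $(A'_\lambda)$ is open, and it is clearly closed. It is nonempty, because $(A_\lambda)$ is vacuous for $\lambda\ge R_0$. Hence it is all of $(0,\infty)$. Letting $\lambda\downarrow0$ in every direction shows that $u$ is radial.

Finally, in terms of $\zeta=Z/X^{p-1}$, the set $\{\mathcal H=0,\ X>0\}$ is the single arc
$$X^{m-p}=m\big(\beta\zeta-\zeta^{p'}/p'\big),\qquad0<\zeta<\alpha^{p-1}.$$
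The vector field (5.2) is smooth and nonzero there, so the arc is one orbit. Both $u$ and $U$ have $P=0$. Therefore $u=U^{[r]}$ for some $r>0$. ∎

Lemmas 6 and 8 prove the dichotomy in Theorem 4. In the periodic case $\int_{B_1}u^p|x|^{-p}=\infty$, so $u\notin W^{1,p}_{\rm loc}(\mathbb R^N)$ by Hardy's inequality. This completes the proof. ∎
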